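\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Abstract Isomorphisms of Nilpotent Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every simply connected nilpotent Lie group $N$ we determine the connected Lie groups that are isomorphic to $N$ as abstract groups. Two sources of such groups are well known: abelian factors and discontinuous automorphisms of $\CC$. We show that there is exactly one more. It comes from derivations of the ground field and yields a finite-dimensional polynomial family of Lie algebras. If $N$ has no abelian factor, then the number of Lie groups abstractly isomorphic to $N$ is finite or $2^{\aleph_0}$. Every positive integer, as well as $2^{\aleph_0}$, occurs for a two-step group whose complexified Lie algebra is indecomposable. By contrast, a simply connected nilpotent group with a lattice and with no abelian or complex factor is determined by its abstract group.
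\end{abstract}

\maketitle

\section{Introduction}

Throughout, Lie groups are real and connected, fields have characteristic $0$, and Lie algebras are finite-dimensional unless we say otherwise. Two Lie groups are {\it abstractly isomorphic} if there is a group isomorphism between them, not necessarily continuous. It is an old problem to decide when abstractly isomorphic Lie groups are isomorphic. Cartan \cite{Ca} and van der Waerden \cite{vdW} proved that they are in the compact semisimple case, and Freudenthal \cite{Fr} did so in the absolutely simple case; see also \cite{BT,Kr}. Two obstructions are familiar. The groups $\R$ and $\R^2$ are abstractly isomorphic, and a discontinuous automorphism of $\CC$ can be applied to the equations of a complex algebraic group. Tatsuno takes up the problem for nilpotent groups in \cite[Question 1.12]{Ta}, and obtains a positive answer for certain classes of two-step groups \cite[Theorem E]{Ta}.

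In this article we solve the problem for all simply connected nilpotent Lie groups.

\begin{defn}
Let $N$ be a simply connected nilpotent Lie group. We write $\nu(N)$ for the number of isomorphism classes of Lie groups that are abstractly isomorphic to $N$. The {\it factors} of $N$ are the terms of a decomposition of its Lie algebra into indecomposable ideals. A nonabelian indecomposable real Lie algebra, or the corresponding simply connected group, is {\it of real type} if the complexified algebra is indecomposable, and {\it of complex type} otherwise.
\end{defn}

A Lie algebra of complex type carries a complex structure, and one of real type does not (Section 2). Thus neither of the familiar obstructions applies to a group of real type. Nevertheless $\nu(N)$ can exceed $1$ for such a group, as the following construction shows.

\begin{defn}\label{def example}
Let $B$ be a finite-dimensional commutative local $\R$-algebra with residue field $\R$, and let $\lambda\in B$ have residue greater than $2$. Let $\omega$ be the determinant form on $B^2$. Put $W=B^2$ and $V=V_1\oplus\cdots\oplus V_4$, where each $V_i=B^2$, and let
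$$w_1=(1,0),\quad w_2=(0,1),\quad w_3=(1,1),\quad w_4=(1,\lambda).$$
We denote by $\fn(B,\lambda)$ the real Lie algebra $V\oplus W$ in which $W$ is central and
$$[v,v']=\sum_{i=1}^4\omega(v_i,v_i')\,w_i\qquad(v,v'\in V).$$
Its simply connected Lie group is $N(B,\lambda)$.
\end{defn}

Take $B=\R[\varepsilon]$ with $\varepsilon^2=0$, and let $D$ be a derivation of $\R$ with $D(\pi)=1$. The map $a+b\varepsilon\mapsto a+(b+D(a))\varepsilon$ is a ring automorphism of $B$ that sends $\pi$ to $\pi+\varepsilon$. Hence the $20$-dimensional groups $N(B,\pi)$ and $N(B,\pi+\varepsilon)$ are abstractly isomorphic. In Section 5 we show that they are of real type and are not isomorphic, or even quasi-isometric. By varying $B$, we prove in Corollary~\ref{all values} that every positive integer, as well as $2^{\aleph_0}$, is the value of $\nu$ at a two-step group of real type.

Our main result, Theorem~\ref{main}, shows that there are no further obstructions. Suppose for example that $N$ is of real type and that its structure constants generate a field of transcendence degree $d$. We attach to $N$ a commutative local $\R$-algebra $A$ of dimension $m+1$, and we construct a family of Lie brackets that depends polynomially on a point of $\R^{dm}$. The groups in this family are exactly the Lie groups abstractly isomorphic to $N$. It follows from the theorem that if $N$ has no abelian factor, then $\nu(N)$ is finite or $2^{\aleph_0}$ (Corollary~\ref{count}). If in addition $N$ contains a lattice and has no factor of complex type, then $\nu(N)=1$ (Corollary~\ref{rigid}). We do not classify groups outside the nilpotent class, but in Section 6 we show that the same phenomenon occurs for perfect groups.

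The use of derivations in this subject goes back to Borel and Tits \cite{BT,Ti}. In particular, Tits observed that derivations of $\R$ give discontinuous automorphisms of groups such as $\SL_n(\R[\varepsilon])$; see \cite[1.5]{BHK}. Those groups are defined over $\Q$, and the derivations leave their isomorphism type unchanged. The ring $A$ is a variant of Myasnikov's largest ring of scalars of a bilinear map \cite{My1}. The connection between abstract isomorphisms of algebras and coefficient fields of such rings appears in work of Myasnikov \cite{My2} and Ponomarev \cite{Po}. Section 2 is a self-contained version of this connection, and we claim no novelty for it. Our contribution is the reduction of the infinite-dimensional set of coefficient fields to a finite-dimensional family, and the determination of the values of $\nu$.

We need two standard facts.

\smallskip

{\bf (1.3)} {\it The Malcev correspondence.} A {\it ring isomorphism} of Lie algebras is an additive bijection that preserves the bracket. Let $N$ and $N'$ be simply connected nilpotent Lie groups. A bijection $f:N\rightarrow N'$ is a group isomorphism if and only if $\log\circ f\circ\exp$ is a ring isomorphism. This is because the Baker--Campbell--Hausdorff formula expresses the product through sums, brackets and rational multiples, while its inversions express the sum and the bracket through products and rational powers \cite[Chapter 10]{Kh}. Moreover, a Lie group abstractly isomorphic to $N$ is nilpotent and torsion-free. It therefore has no nontrivial compact subgroup, and so is simply connected. Thus $\nu(N)$ counts the real Lie algebras that are ring isomorphic to the Lie algebra of $N$.

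\smallskip

{\bf (1.4)} {\it Coefficient fields} (Cohen \cite{Co}). Let $A$ be a commutative Artinian local $\Q$-algebra with residue field $K$, and let $F$ be a subfield of $K$ with transcendence basis $T$ over $\Q$. Every choice of preimages in $A$ of the elements of $T$ extends uniquely to a ring homomorphism $F\rightarrow A$ lifting the inclusion of $F$ in $K$. Indeed, nonzero elements of $\Q[T]$ are sent to units, and Hensel's lemma applies to the separable algebraic extension $F/\Q(T)$. When $F=K$ we call such a homomorphism a {\it section} of $A$.

\section{The ring of scalars}

In this section we describe the Lie algebras that are ring isomorphic to a given one in terms of homomorphisms into a commutative Artinian ring. Let $\fg$ be a Lie algebra over a field $K$, with center $\fz=\fz(\fg)$ and derived algebra $\fg'$. Both subspaces depend only on the ring structure. We say that $\fg$ is {\it stem} if $\fz\subseteq\fg'$. Splitting off a complement of $\fz\cap\fg'$ in $\fz$ shows that every Lie algebra is the direct sum of a stem ideal and an abelian ideal. In particular, a nonabelian indecomposable Lie algebra is stem. The first lemma disposes of the abelian part.

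\begin{lem}\label{abelian}
Let $\fg$ and $\fh$ be real stem Lie algebras, possibly zero, and let $\fa$ and $\fb$ be real abelian Lie algebras. Then $\fg\oplus\fa$ and $\fh\oplus\fb$ are ring isomorphic if and only if $\fg$ and $\fh$ are ring isomorphic and $\fa,\fb$ are both zero or both nonzero.
\end{lem}

\begin{proof}
The conditions suffice, since all nonzero finite-dimensional real vector spaces are isomorphic over $\Q$. Conversely, let $\theta:\fg\oplus\fa\rightarrow\fh\oplus\fb$ be a ring isomorphism. The source is stem exactly when $\fa=0$, and the target exactly when $\fb=0$. Since $\theta$ preserves the center and its intersection with the derived algebra, we have
$$\theta(\fg)\cap(\fz(\fh)\oplus\fb)=\fz(\fh),\qquad \theta(\fg)+(\fz(\fh)\oplus\fb)=\fh\oplus\fb.$$
Thus $\theta(\fg)$ is an additive complement of $\fb$, and it projects isomorphically onto $\fh$.
\end{proof}

For the rest of the section $\fg$ is nonzero and stem. Let $\Gamma$ be the ring of additive maps $\gamma:\fg\rightarrow\fg$ such that
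$$\gamma[x,y]=[\gamma x,y]=[x,\gamma y]\qquad(x,y\in\fg).$$
These maps preserve $\fz$ and $\fg'$. Let $I$ be the set of additive maps $\fg\rightarrow\fz$ that vanish on $\fg'$. Then $I\subseteq\Gamma$. For $\gamma\in\Gamma$ the conditions $\gamma(\fg')=0$ and $\gamma(\fg)\subseteq\fz$ are equivalent, so $I$ is an ideal, and
$$A=A(\fg):=\Gamma/I$$
acts faithfully on $\fg'$ and on $\fg/\fz$. We call $A$ the {\it ring of scalars} of $\fg$. It depends only on the ring structure of $\fg$. Since $\fz\subseteq\fg'$, we have $I^2=0$, and each element of $1+I$ is a ring automorphism of $\fg$. Let $\Gamma_K$ denote the subring of $K$-linear maps in $\Gamma$.

\begin{lem}\label{scalars}
With this notation:
\begin{itemize}
\item[(1)] $A$ is commutative and $\Gamma_K\rightarrow A$ is surjective. In particular, $A$ is a finite-dimensional $K$-algebra.
\item[(2)] If $\fg=\fg_k\otimes_kK$ for a Lie algebra $\fg_k$ over a subfield $k$, then $A(\fg)=A(\fg_k)\otimes_kK$.
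\item[(3)] If $\fg$ is the direct sum of nonzero ideals $\fg_i$, then $A(\fg)=\prod_iA(\fg_i)$. The algebra $\fg$ is indecomposable if and only if $A$ is local. The terms of a decomposition of $\fg$ into indecomposable ideals are unique up to order and isomorphism.
\end{itemize}
\end{lem}

\begin{proof}
(1) For $\gamma,\delta\in\Gamma$ we have $\gamma\delta[x,y]=[\gamma x,\delta y]=\delta\gamma[x,y]$, so $A$ is commutative. As $K\subseteq\Gamma$, it follows that each $\gamma\in\Gamma$ acts $K$-linearly on $\fg'$ and on $\fg/\fz$. Let $\gamma_0$ be the $K$-linear map that agrees with $\gamma$ on $\fg'$ and on a basis of a complement of $\fg'$. Then $\gamma$ and $\gamma_0$ induce the same map on $\fg/\fz$, so $\gamma-\gamma_0\in I$.

(2) Both $\Gamma_K$ and $I\cap\Gamma_K$ are defined by linear equations with coefficients in $k$. Now apply (1) to $\fg$ and to $\fg_k$.

(3) Decompositions of $\fg$ into ideals correspond to decompositions $1=\sum_ie_i$ into orthogonal idempotents of $\Gamma_K$. By (1), $e_i\Gamma e_j\subseteq I$ for $i\neq j$, which gives the first assertion. The second holds because $\Gamma_K\rightarrow A$ is surjective with nilpotent kernel, so that idempotents lift and no nonzero idempotent maps to $0$. For the same reason, if $(e_i)$ and $(f_i)$ define two decompositions into indecomposable ideals, then both families map onto the primitive idempotents of $A$. After renumbering, $e_i\equiv f_i$ modulo $I$. Then $\sum_if_ie_i$ is a $K$-linear automorphism in $1+I$ that carries $e_i\fg$ onto $f_i\fg$.
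\end{proof}

Let $F$ be a field. To give the ring $\fg$ the structure of a Lie algebra over $F$, possibly of infinite dimension, is to give a ring homomorphism $\psi:F\rightarrow\Gamma$. Up to isomorphism, only the reduction of $\psi$ modulo $I$ matters.

\begin{prop}\label{lift}
Every ring homomorphism $\varphi:F\rightarrow A$ lifts to a ring homomorphism $\psi:F\rightarrow\Gamma$. Any two lifts are conjugate by an element of $1+I$.
\end{prop}

\begin{proof}
View $\fg'$ and $\fg/\fz$ as $F$-vector spaces through $\varphi$. Choose an $F$-complement $U$ of $\fg'/\fz$ in $\fg/\fz$, and a $\Q$-subspace $\widetilde U$ of $\fg$ that maps isomorphically onto $U$. Then $\fg=\fg'\oplus\widetilde U$. Let $\psi(r)$ act as $\varphi(r)$ on $\fg'$, and on $\widetilde U$ by transport from $U$. If $\gamma\in\Gamma$ represents $\varphi(r)$, then $\psi(r)-\gamma$ vanishes on $\fg'$ and has image in $\fz$. Hence $\psi(r)\in\Gamma$, and $\psi$ lifts $\varphi$.

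Two lifts $\psi$ and $\psi'$ agree on $\fg'$ and on $\fg/\fz$, and hence on $\fg/\fg'$. Choose elements $x_j\in\fg$ that map to an $F$-basis of $\fg/\fg'$, and set
$$u\Big(y+\sum_j\psi(r_j)x_j\Big)=y+\sum_j\psi'(r_j)x_j\qquad(y\in\fg',\ r_j\in F).$$
Then $u\in1+I$ and $u\psi(r)=\psi'(r)u$ for all $r\in F$.
\end{proof}

We write $\fg^\varphi$ for the $F$-Lie algebra defined by a lift of $\varphi$. It is well defined up to isomorphism, and every $F$-Lie algebra that is ring isomorphic to $\fg$ is isomorphic to some $\fg^\varphi$.

Now let $\fg$ be a nonabelian indecomposable real Lie algebra. Then $A$ is local, with maximal ideal $\fm$ say, and its residue field $K$ is $\R$ or $\CC$. By Lemma~\ref{scalars}, $\fg$ is of real type if and only if $A\otimes_\R\CC$ is local, that is, if and only if $K=\R$. In that case $A$ has no square root of $-1$, so $\fg$ has no complex structure. If $K=\CC$, choose $\gamma\in\Gamma_\R$ whose image in $K$ is a square root of $-1$. Hensel's lemma in $\R[\gamma]$ gives a square root of $-1$ in $\Gamma_\R$. We fix one and use it to view $\fg$ as a complex Lie algebra. In both cases, then, $\fg$ is a Lie algebra over $K$ and $A=K\oplus\fm$. We call $K$ the {\it field of} $\fg$.

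For a $K$-Lie algebra $\fh$ and $\sigma\in\Aut(K)$, let $\sigma(\fh)$ be the $K$-Lie algebra obtained by applying $\sigma$ to the structure constants of $\fh$. It is ring isomorphic to $\fh$. Recall that the identity is the only ring homomorphism from $\R$ to $\R$.

\begin{prop}\label{indecomposable}
Let $\fg$ be a nonabelian indecomposable real Lie algebra with field $K$. A real Lie algebra is ring isomorphic to $\fg$ if and only if it is isomorphic over $\R$ to $\sigma(\fg^\varphi)$ for some $\sigma\in\Aut(K)$ and some section $\varphi:K\rightarrow A$.
\end{prop}

\begin{proof}
The $A$-modules $\fg'$ and $\fg/\fg'$ have finite length. So if $\varphi$ is a section, then $\sigma(\fg^\varphi)$ is finite-dimensional, and it is ring isomorphic to $\fg$.

Conversely, let $\varphi_0:\R\rightarrow A$ be a homomorphism such that $\fg^{\varphi_0}$ is finite-dimensional. If $K=\R$, then $\varphi_0$ is a section. Suppose that $K=\CC$. Since $A/\fm$ is a quotient of the nonzero $A$-module $\fg'$, the field $\CC$ is finite over the image of $\varphi_0(\R)$. This image is real closed, so $\CC$ is generated over it by $i$. Extend $\varphi_0$ to $\varphi_1:\CC\rightarrow A$ by $\varphi_1(i)=i$. The reduction $\tau$ of $\varphi_1$ modulo $\fm$ is then an automorphism of $\CC$, and $\varphi=\varphi_1\tau^{-1}$ is a section. If $\psi$ lifts $\varphi$, then $\psi\tau$ lifts $\varphi_1$. Therefore $\fg^{\varphi_1}\cong\tau^{-1}(\fg^\varphi)$, and $\fg^{\varphi_0}$ is the underlying real Lie algebra.
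\end{proof}

\section{A polynomial family}

If $K$ is $\R$ or $\CC$ and $\fm\neq0$, then by (1.4) a section of $A$ depends on $2^{\aleph_0}$ free parameters. In this section we show that $\fg^\varphi$ depends on only finitely many parameters, and that in suitable coordinates the dependence is polynomial. We keep the following hypothesis throughout the section.

\begin{quote}
{\it $\fg$ is a nonzero stem Lie algebra over a field $K$; its ring of scalars is a local ring $A=K\oplus\fm$; and $\fg=\fg_k\otimes_kK$, where $k$ is a subfield of $K$ with a finite transcendence basis $t_1,\ldots,t_d$ over $\Q$.}
\end{quote}

Let $A_k=A(\fg_k)$, and let $\fm_k$ be its nilradical. By Lemma~\ref{scalars}(2), $(A_k/\fm_k)\otimes_kK$ is a quotient of $A$. It is reduced because the characteristic is $0$, so it equals $K$. Thus $A_k=k\oplus\fm_k$ and $\fm=\fm_k\otimes_kK$.

Call a $k$-basis of a finite $A_k$-module {\it triangular} if $\fm_k$ maps each basis vector into the span of the preceding ones. Such a basis exists, since every simple $A_k$-module has dimension $1$. Fix a triangular basis $e_1,\ldots,e_m$ of $\fm_k$. Fix also a basis $x_1,\ldots,x_n$ of $\fg_k$ such that $x_1,\ldots,x_\ell$ is a triangular basis of $\fg_k'$ and the remaining vectors give a triangular basis of $\fg_k/\fg_k'$.

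Let $\varphi$ be a section of $A$. After extension of scalars to $K$, a triangular basis defines a composition series, and $\varphi(r)$ acts as $r$ on each of its factors. Hence $x_1,\ldots,x_n$ is a basis of $\fg^\varphi$, and $e_1,\ldots,e_m$ is a basis of $\fm$ over $\varphi(K)$. There is therefore a unique point $c(\varphi)=(c_{ij})\in K^{dm}$ such that
\begin{equation}\label{coordinates}
t_i-\varphi(t_i)=\sum_{j=1}^m\varphi(c_{ij})\,e_j\qquad(1\leq i\leq d).
\end{equation}
It matters that the coordinates are taken over $\varphi(K)$ rather than over $K$. With the other choice, derivatives of the coordinates would enter the structure constants of $\fg^\varphi$.

\begin{lem}\label{onto}
Every point of $K^{dm}$ equals $c(\varphi)$ for some section $\varphi$.
\end{lem}

\begin{proof}
Extend $t_1,\ldots,t_d$ to a transcendence basis $T$ of $K$. For a $d$-tuple $v=(v_i)$ of elements of $\fm$, let $\varphi_v$ be the section that sends $t_i$ to $t_i-v_i$ and fixes the other elements of $T$. Given $c\in K^{dm}$, we need a fixed point of the map $\Phi$ defined by
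$$\Phi(v)_i=\sum_j\varphi_v(c_{ij})e_j.$$
If $v\equiv v'$ modulo $\fm^s$, then the uniqueness in (1.4), applied to $A/\fm^s$, gives $\varphi_v\equiv\varphi_{v'}$ modulo $\fm^s$. Hence $\Phi(v)\equiv\Phi(v')$ modulo $\fm^{s+1}$. Since $\fm$ is nilpotent, the sequence $0,\Phi(0),\Phi^2(0),\ldots$ is eventually constant.
\end{proof}

\begin{lem}\label{polynomial}
For each $y\in\fg_k'$ there are polynomials $P_1,\ldots,P_\ell$ over $k$ in $dm$ variables such that for every section $\varphi$,
$$y=\sum_{r=1}^{\ell}\varphi\big(P_r(c(\varphi))\big)\,x_r.$$
\end{lem}

\begin{proof}
Let $\partial_1,\ldots,\partial_d$ be the commuting derivations of $k$ with $\partial_i(t_j)=\delta_{ij}$. For a section $\varphi$, put $v_i=t_i-\varphi(t_i)$. In multi-index notation we have
\begin{equation}\label{taylor}
a=\sum_\alpha\varphi\Big(\frac{\partial^\alpha a}{\alpha!}\Big)v^\alpha\qquad(a\in k).
\end{equation}
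Indeed, the sum is finite, and by the Leibniz rule it defines a ring homomorphism $k\rightarrow A$. This homomorphism lifts the inclusion of $k$ in $K$ and sends $t_i$ to $t_i$, so (\ref{taylor}) follows from (1.4).

We prove the lemma for $y\in kx_1+\cdots+kx_p$ by induction on $p\leq\ell$, the case $p=0$ being trivial. The assertion is additive in $y$, so we may take $y=ax_p$ with $a\in k$. By (\ref{taylor}),
$$ax_p=\varphi(a)x_p+\sum_{\alpha\neq0}\varphi\Big(\frac{\partial^\alpha a}{\alpha!}\Big)v^\alpha x_p.$$
Substitute (\ref{coordinates}) for the $v_i$ and expand. The last sum becomes a finite sum of terms $\varphi(Q(c(\varphi)))\,ex_p$, where $Q$ is a polynomial over $k$ and $e$ is a nonempty product of the $e_j$. Neither $Q$ nor $e$ depends on $\varphi$. Since $e\in\fm_k$, the vector $ex_p$ lies in $kx_1+\cdots+kx_{p-1}$, and the induction hypothesis applies to it.
\end{proof}

Applying the lemma to $y=[x_p,x_q]$ gives polynomials $P_{pq}^1,\ldots,P_{pq}^\ell$, which the proof computes recursively. For $c\in K^{dm}$, let $\fg(c)$ be the $K$-algebra with basis $x_1,\ldots,x_n$ and bracket
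$$[x_p,x_q]=\sum_{r=1}^\ell P_{pq}^r(c)\,x_r.$$

\begin{thm}\label{family}
Each $\fg(c)$ is a Lie algebra, and $\fg(0)=\fg$. For every section $\varphi$ we have $\fg^\varphi\cong\fg(c(\varphi))$, and every $\fg(c)$ arises in this way.
\end{thm}

\begin{proof}
By Lemma~\ref{polynomial}, the structure constants of $\fg^\varphi$ in the basis $x_1,\ldots,x_n$ are the elements $P_{pq}^r(c(\varphi))$. By Lemma~\ref{onto} every $c$ occurs, so every $\fg(c)$ is a Lie algebra. The inclusion of $K$ in $A$ is a section with $c(\varphi)=0$.
\end{proof}

\section{Classification}

We now return to Lie groups and combine the results of the last two sections.

\begin{thm}\label{main}
Let $N$ be a simply connected nilpotent Lie group with Lie algebra $\fg_1\oplus\cdots\oplus\fg_s\oplus\R^a$, where each $\fg_i$ is nonabelian and indecomposable. Let $K_i$ be the field of $\fg_i$, let $d_i$ be the transcendence degree of the field generated by its structure constants in some $K_i$-basis, and let $m_i=\dim_{K_i}A(\fg_i)-1$. Then a Lie group is abstractly isomorphic to $N$ if and only if it is simply connected and its Lie algebra is isomorphic over $\R$ to
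$$\sigma_1\big(\fg_1(c_1)\big)\oplus\cdots\oplus\sigma_s\big(\fg_s(c_s)\big)\oplus\R^b,$$
where $c_i\in K_i^{d_im_i}$, $\sigma_i\in\Aut(K_i)$, and $b=0$ if and only if $a=0$.
\end{thm}

\begin{proof}
By (1.3) and Lemma~\ref{abelian}, we may assume that $a=0$ and $s\geq1$, and we must find the real Lie algebras $\fh$ that are ring isomorphic to $\fg=\bigoplus_i\fg_i$. Such an algebra is isomorphic to $\fg^\varphi$ for a homomorphism $\varphi=(\varphi_i)$ from $\R$ to $A(\fg)=\prod_iA(\fg_i)$. By Proposition~\ref{lift} we may use any lift of $\varphi$, and in particular the direct sum of lifts of the $\varphi_i$. Hence $\fh\cong\bigoplus_i\fh_i$, where $\fh_i$ is ring isomorphic to $\fg_i$. Conversely, every such direct sum is ring isomorphic to $\fg$. By Proposition~\ref{indecomposable} and Theorem~\ref{family}, the possibilities for $\fh_i$ are exactly the algebras $\sigma_i(\fg_i(c_i))$.
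\end{proof}

\begin{cor}\label{count}
If $N$ has no abelian factor, then $\nu(N)$ is finite or equal to $2^{\aleph_0}$.
\end{cor}

\begin{proof}
By Lemma~\ref{scalars}(3), the algebras $\sigma_i(\fg_i(c_i))$ are indecomposable over $\R$, and their direct sum determines them up to order. So we may assume that the Lie algebra $\fg$ of $N$ is indecomposable.

Suppose that $\fg$ is of real type. The relation $\fg(c)\cong\fg(c')$ is a semialgebraic equivalence relation on $\R^{dm}$. Every such relation has a semialgebraic set of representatives \cite[Chapter 6]{vdD}, and a semialgebraic set is finite or has cardinality $2^{\aleph_0}$.

Suppose that $\fg$ is of complex type, of complex dimension $n$. Isomorphism of brackets on $\CC^n$ is an equivalence relation definable in the field $\CC$ without parameters. By elimination of imaginaries \cite[Section 3.2]{Mar}, its classes are the fibers of a map $f$ into some $\CC^q$ that is definable without parameters. In particular, $f$ commutes with $\Aut(\CC)$. The set $X=\{f(\fg(c)):c\in\CC^{dm}\}$ is constructible, and the complex isomorphism classes of the algebras $\sigma(\fg(c))$ correspond to the points of $\bigcup_\sigma\sigma(X)$. This union is finite if $X$ is a finite set of algebraic points, and has cardinality $2^{\aleph_0}$ otherwise.

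It remains to see that each real isomorphism class contains at most two of these complex classes. The local ring $A$ has only two square roots of $-1$. So if two homomorphisms $\CC\rightarrow\Gamma$ agree on $\R$, then their reductions modulo $I$ are equal or differ by complex conjugation. Proposition~\ref{lift} completes the proof.
\end{proof}

The family $\fg(c)$ reduces to a point when $d=0$ or $m=0$. This gives large classes of groups that are determined by their multiplication.

\begin{cor}\label{rigid}
Let $N$ be a simply connected nilpotent Lie group with no abelian factor.
\begin{itemize}
\item[(1)] Suppose that every factor $\fg_i$ is of real type, and that for each $i$ either $A(\fg_i)=\R$ or $\fg_i$ has a basis with algebraic structure constants. Then $\nu(N)=1$.
\item[(2)] If $N$ contains a lattice, then $\nu(N)$ is finite. If also $N$ has no factor of complex type, then $\nu(N)=1$.
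\end{itemize}
\end{cor}

\begin{proof}
Statement (1) is immediate from the theorem. For (2), Malcev's criterion \cite[Theorem 2.12]{Ra} shows that the Lie algebra of $N$ has rational structure constants in some basis. It therefore has a form over the field $F$ of real algebraic numbers. Decompose this form into indecomposable ideals $\fh_i$. Each $A(\fh_i)$ is local with residue field $F$ or $F(\sqrt{-1})$, so $A(\fh_i)\otimes_F\R$ is local. By Lemma~\ref{scalars}, the factors of $N$ are the algebras $\fh_i\otimes_F\R$. For a factor of complex type, the Hensel argument of Section 2 gives a complex structure that is already defined on $\fh_i$. Thus each factor has algebraic structure constants over its field. We may then take every $d_i=0$ in the theorem, and each factor has only finitely many conjugates under $\Aut(K_i)$.
\end{proof}

Our method also decides when all the discontinuity of automorphisms comes from the center, a question studied for two-step groups in \cite{Ta}. An abstract automorphism of $N$ is {\it central} if it induces the identity modulo the center of $N$. When the Lie algebra is stem, the central automorphisms correspond under (1.3) to the elements of $1+I$.

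\begin{cor}\label{automorphisms}
Let $N$ be a simply connected nilpotent Lie group of real type, with Lie algebra $\fg$. Every abstract automorphism of $N$ is the product of a continuous automorphism and a central automorphism if and only if $A(\fg)=\R$.
\end{cor}

\begin{proof}
Suppose that $A=\R$, and let $\theta$ be a ring automorphism of $\fg$. Then $r\mapsto\theta^{-1}r\theta$ lifts the only homomorphism $\R\rightarrow A$. By Proposition~\ref{lift}, there is $u\in1+I$ such that $\theta u^{-1}$ is $\R$-linear.

Suppose that $A\neq\R$, and use the notation of Section 3. As $\R$ has infinite transcendence degree, (1.4) gives a section $\varphi$ that fixes $t_1,\ldots,t_d$ but is not the inclusion. Let $\psi$ be a lift. Since $c(\varphi)=0$, the map $\theta(\sum_pr_px_p)=\sum_p\psi(r_p)x_p$ is a ring automorphism of $\fg$. It satisfies $\theta r=\psi(r)\theta$ for $r\in\R$. Because $A$ acts faithfully on $\fg'$, the restriction of $\theta$ to $\fg'$ is not $\R$-linear. On the other hand, the product of a linear automorphism and an element of $1+I$ is $\R$-linear on $\fg'$.
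\end{proof}

\section{Two-step groups}

In this section we compute $\nu$ for groups of the form $N(B,\lambda)$ and show that every value allowed by Corollary~\ref{count} occurs. We use the notation of Definition~\ref{def example} and write $\fm$ for the maximal ideal of $B$. Any two of $w_1,\ldots,w_4$ form a $B$-basis of $W$. It follows that $W$ is both the center and the derived algebra of $\fn(B,\lambda)$, and we identify $V$ with the quotient by $W$.

When $B=\R$, the algebra $\fn(B,\lambda)$ is given by a pencil of alternating forms, and the role of the cross-ratio $\lambda$ as an invariant is classical; see \cite{Ga}. To recover the summands $V_i$ we use self-adjoint operators, as Wilson does for central products of $p$-groups in \cite{Wi}.

\begin{lem}\label{blocks}
The ring of scalars of $\fn(B,\lambda)$ is $B$, so $N(B,\lambda)$ is of real type. For any ring isomorphism $\fn(B,\lambda)\rightarrow\fn(B,\lambda')$, the induced map on $V$ permutes $V_1,\ldots,V_4$.
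\end{lem}

\begin{proof}
Let $S$ be the set of additive maps $f:V\rightarrow V$ with $[fv,v']=[v,fv']$ for all $v,v'\in V$. We claim that $S=B^4$, where the $i$th coordinate acts on $V_i$ by multiplication. Clearly $B^4\subseteq S$. Let $f\in S$, and let $v\in V_i$ and $v'\in V_j$ with $i\neq j$. Then $[fv,v']=[v,fv']$ lies in $Bw_j\cap Bw_i=0$. As $v'$ is arbitrary, the $j$th component of $fv$ vanishes. Hence $f$ preserves each $V_i$, and there it satisfies $\omega(fv,v')=\omega(v,fv')$. For $b\in B$ we get
$$\omega(f(bv),v')=\omega(bv,fv')=\omega(bf(v),v'),$$
so $f$ is $B$-linear. Taking $v'=v$ in the identity $\omega(fv,v')=\omega(v,fv')$ gives $\omega(fv,v)=0$, so the matrix of $f$ on $V_i$ is diagonal. Taking for $v,v'$ the two standard basis vectors shows that its diagonal entries are equal. This proves the claim.

The projections onto the $V_i$ are the primitive idempotents of the ring $S$. Since $S$ is defined by the ring structure alone, the second assertion follows.

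Finally, an element $\gamma\in\Gamma$ induces an element $(b_1,\ldots,b_4)$ of $S$, and it acts on $Bw_i=[V_i,V_i]$ as $b_i$. The relation $w_3=w_1+w_2$ gives $b_1=b_2=b_3$. Thus $\gamma$ acts on $W=Bw_1\oplus Bw_2$ as $b_1$, and so $\gamma-b_1\in I$. Since $B\subseteq\Gamma$ acts faithfully on $W$, the ring of scalars is $B$.
\end{proof}

\begin{prop}\label{cross-ratio}
Let $\lambda,\lambda'\in B$ have the same residue $\lambda_0>2$. Then $\fn(B,\lambda)$ and $\fn(B,\lambda')$ are isomorphic over $\R$ if and only if some $\R$-algebra automorphism of $B$ sends $\lambda$ to $\lambda'$.
\end{prop}

\begin{proof}
Such an automorphism, applied to each coordinate, gives an isomorphism of Lie algebras. Conversely, let $\theta:\fn(B,\lambda)\rightarrow\fn(B,\lambda')$ be an isomorphism over $\R$, and write $w_i'$ for the four vectors that define the target. By Lemma~\ref{blocks}, conjugation by $\theta$ induces an $\R$-algebra automorphism $\alpha$ of $B$, and $\theta$ is $\alpha$-semilinear on $W$. By the same lemma, $\theta$ carries the submodules $Bw_i=[V_i,V_i]$ to the submodules $Bw_i'$ in some order. The cross-ratio
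$$\frac{\omega(w_1,w_4)\,\omega(w_3,w_2)}{\omega(w_1,w_3)\,\omega(w_4,w_2)}=\lambda$$
does not change if the $w_i$ are multiplied by units, and an $\alpha$-semilinear bijection of $W$ transforms it by $\alpha$. Hence $\alpha(\lambda)$ is the cross-ratio of the $w_i'$ in some order, that is, one of
$$\lambda',\quad\frac{\lambda'}{\lambda'-1},\quad\frac{\lambda'-1}{\lambda'},\quad\frac1{\lambda'},\quad\frac1{1-\lambda'},\quad1-\lambda'.$$
The residue of $\alpha(\lambda)$ is $\lambda_0$, and only the first of these six elements has residue greater than $2$. Therefore $\alpha(\lambda)=\lambda'$.
\end{proof}

\begin{thm}\label{orbits}
Suppose that $B=B_0\otimes_\Q\R$ for a $\Q$-algebra $B_0$, and let $\lambda>2$ be a transcendental real number. Then the Lie groups abstractly isomorphic to $N(B,\lambda)$ are, up to isomorphism, the groups $N(B,\lambda+u)$ with $u\in\fm$. Their isomorphism classes correspond bijectively to the orbits of $\Aut_\R(B)$ on $\fm$.
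\end{thm}

\begin{proof}
As in Section 3, $B_0=\Q\oplus\fm_0$ and $\fm=\fm_0\otimes_\Q\R$, where $\fm_0$ is the nilradical of $B_0$. For a section $\varphi:\R\rightarrow B$, define a ring homomorphism
$$\beta_\varphi:B\rightarrow B,\qquad b\otimes r\mapsto b\,\varphi(r)\quad(b\in B_0,\ r\in\R).$$
It preserves each $\fm^j$ and induces the identity on $\fm^j/\fm^{j+1}$, so it is bijective.

Let $u\in\fm$. Since $\lambda$ is transcendental, (1.4) gives a section with $\varphi(\lambda)=\lambda+u$. Applying $\beta_\varphi$ to each coordinate gives a ring isomorphism $\fn(B,\lambda)\rightarrow\fn(B,\lambda+u)$.

Conversely, by Proposition~\ref{indecomposable} and Lemma~\ref{blocks}, a real Lie algebra that is ring isomorphic to $\fn(B,\lambda)$ is isomorphic to $\fn(B,\lambda)^\varphi$ for some section $\varphi$. Since $B\subseteq\Gamma$, we may take $\varphi$ as its own lift. Applying $\beta_\varphi$ to each coordinate then gives an $\R$-linear isomorphism
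$$\fn\big(B,\beta_\varphi^{-1}(\lambda)\big)\rightarrow\fn(B,\lambda)^\varphi,$$
and $\beta_\varphi^{-1}(\lambda)\in\lambda+\fm$. In view of (1.3), this proves the first assertion. The second follows from Proposition~\ref{cross-ratio}, because $\R$-algebra automorphisms fix $\lambda$.
\end{proof}

\begin{exmp}
Let $B=\R[\varepsilon]$ with $\varepsilon^2=0$, and let $\lambda>2$ be real. By Proposition~\ref{cross-ratio}, the groups $N(B,\lambda)$ and $N(B,\lambda+\varepsilon)$ are not isomorphic. They are abstractly isomorphic if and only if $\lambda$ is transcendental. For if $\lambda$ is algebraic, then $\nu(N(B,\lambda))=1$ by Corollary~\ref{rigid}(1). If $\lambda$ is transcendental, then Theorem~\ref{orbits} applies, and since $\Aut_\R(B)$ has two orbits on $\R\varepsilon$, these two groups make up a whole abstract isomorphism class.
\end{exmp}

\begin{cor}\label{all values}
Let $\kappa$ be a positive integer or $2^{\aleph_0}$. There is a simply connected two-step nilpotent Lie group $N$ of real type with $\nu(N)=\kappa$. The $\kappa$ Lie groups abstractly isomorphic to $N$ are pairwise non-quasi-isometric.
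\end{cor}

\begin{proof}
By Theorem~\ref{orbits}, it suffices for the first assertion to find an algebra $B$, defined over $\Q$, such that $\Aut_\R(B)$ has $\kappa$ orbits on $\fm$.

If $\kappa$ is finite, let $B$ be the subring of $\CC[z]/(z^\kappa)$ consisting of the elements with real constant term. It is defined over $\Q$, as one sees by replacing $\CC$ with $\Q(\sqrt{-1})$. For $j\geq1$, the ideal $\fm^j$ consists of the multiples of $z^j$. So the order of vanishing at $z=0$ is constant on orbits. Let $u=z^jg(z)$, where $1\leq j<\kappa$ and $g(0)\neq0$, and choose $h\in\CC[[z]]$ with $h^j=g$. The substitution $z\mapsto zh(z)$ defines an automorphism of $B$ that sends $z^j$ to $u$. Hence the orbits are those of $z,\ldots,z^{\kappa-1}$ and $0$.

If $\kappa=2^{\aleph_0}$, let $B=\R[x,y]/(x,y)^5$. Automorphisms of $B$ act on $\fm^4$, the space of binary quartic forms, by linear substitutions. Comparing cross-ratios of roots shows that each orbit contains at most six of the forms $xy(x-y)(x-sy)$ with $s\in\R\setminus\{0,1\}$. So there are $2^{\aleph_0}$ orbits.

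By Pansu's theorem \cite{Pa}, quasi-isometric simply connected nilpotent Lie groups have isomorphic associated graded Lie algebras. A two-step nilpotent Lie algebra is isomorphic to its associated graded algebra, and the last assertion follows.
\end{proof}

\section{Perfect groups}

We end by showing that Freudenthal's theorem on the isomorphism type does not extend from absolutely simple groups to perfect groups with an absolutely simple Levi factor.

\begin{thm}\label{perfect}
There are $2^{\aleph_0}$ Lie groups that are all abstractly isomorphic and whose Lie algebras are perfect, pairwise non-isomorphic, and have Levi subalgebra $\mathfrak{sl}_2(\R)$.
\end{thm}

\begin{proof}
Let $\SL_2(B)$ act on $\fn(B,\lambda)$ in the standard way on each $V_i$ and trivially on $W$. This action preserves the bracket, so we may form the connected Lie group
$$G(B,\lambda)=\SL_2(B)\ltimes N(B,\lambda).$$
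Its Lie algebra is $\mathfrak{sl}_2(B)\oplus V\oplus W$, and $\mathfrak{s}=\mathfrak{sl}_2(\R)$ is a Levi subalgebra. The Lie algebra is perfect, because $[\mathfrak{s},\mathfrak{sl}_2(B)]=\mathfrak{sl}_2(B)$, $[\mathfrak{s},V]=V$ and $[V,V]=W$.

As $\mathfrak{s}$-modules, $\mathfrak{sl}_2(B)$, $V$ and $W$ are sums of simple modules of dimensions $3$, $2$ and $1$, respectively. So $\fn(B,\lambda)$ is the subalgebra generated by the two-dimensional simple $\mathfrak{s}$-submodules. Levi subalgebras are conjugate under inner automorphisms, and these preserve the ideal $\fn(B,\lambda)$. The same description therefore holds for every Levi subalgebra. Consequently, an isomorphism between the Lie algebras of $G(B,\lambda)$ and $G(B,\lambda')$ carries $\fn(B,\lambda)$ onto $\fn(B,\lambda')$.

Now take $B=\R[x,y]/(x,y)^5$. By the proof of Theorem~\ref{orbits}, for each $u\in\fm$ there is a ring automorphism of $B$ that sends $\pi$ to $\pi+u$. Applied to matrix entries and coordinates, it gives an abstract isomorphism $G(B,\pi)\rightarrow G(B,\pi+u)$. By the proof of Corollary~\ref{all values}, the algebras $\fn(B,\pi+u)$ fall into $2^{\aleph_0}$ isomorphism classes. Hence so do the Lie algebras of the groups $G(B,\pi+u)$.
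\end{proof}

\end{document}
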